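\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\onen}{{\mathbf 1}_{n}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ucat}{\mathcal{U}}
\newcommand{\UcatD}{\dot{\mathcal{U}}}
\newcommand{\Gr}{\mathbf{Flag}_{N}}
\newcommand{\Grn}[1]{\mathbf{Flag}_{#1}}
\newcommand{\Lim}{\varprojlim\mathbf{Flag}}
\newcommand{\Limf}{(\varprojlim\mathbf{Flag})^{\mathrm{fin}}}
\newcommand{\iB}{\mathbf{iBicat}}
\newcommand{\iBf}{\mathbf{iBicat}^{\mathrm{fin}}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\NH}{\mathrm{NH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\END}{\mathrm{END}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\maps}{\colon}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
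\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Categorified quantum $\mathfrak{sl}_2$ as an inverse limit]{A short proof that categorified quantum $\mathfrak{sl}_2$ is an inverse limit of flag 2-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Beliakova and Lauda that recovers categorified quantum $\mathfrak{sl}_2$ from its actions on cohomology rings of flag varieties. Fullness of these actions, their eventual faithfulness, and the existence of the inverse system are all read off from one matrix algebra. The original statement needs a finiteness condition, since the unrestricted 2-limit contains infinite direct sums. We identify the exact condition, prove the resulting universal property, and show that these sums are the only additional 1-morphisms.
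\end{abstract}

\maketitle

Lauda's 2-category $\UcatD$ categorifies the idempotented form of quantum $\mathfrak{sl}_2$ \cite{Lau1}. For every $N$ it maps, by a 2-functor $\Gamma_N$, to a 2-category $\Gr$ of bimodules over the cohomology rings of the Grassmannians in $\C^N$. Beliakova and Lauda \cite{BL} arranged the $\Gr$ into an inverse system. Their main theorem \cite[Theorem 3.2]{BL} states that the induced 2-functor
\[
 \hG \maps \UcatD \longrightarrow \Lim
\]
is an equivalence, so that $\UcatD$ is determined by a universal property.

Most of their proof is devoted to the fullness of $\Gamma_N$. Using the decompositions of divided powers from \cite{KLMS}, they compute the graded dimension of the endomorphism ring of $\Gamma_N(\cE^{(a)}\onen)$ by a double induction. They then classify the indecomposable 1-morphisms of $\Gr$ and compare graded dimensions. Faithfulness for large $N$ is taken from \cite{Lau1}. Webster \cite{Web} later gave two proofs of fullness for $\mathfrak{sl}_n$ and indicated how the result of \cite{BL} generalizes. His first proof is the closest earlier argument to ours. It is an induction downward from the highest weight for a fixed $N$, and it does not give faithfulness.

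In this article one observation takes the place of these steps. The two Grassmannian rings acting on $\Gamma_N(\cE^a\onen)$ together generate all classes that are symmetric in the $a$ Chern roots. As a result, the bimodule endomorphisms of $\Gamma_N(\cE^a\onen)$ form a quotient $A/I_NA$ of a matrix algebra $A$ that does not depend on $N$ (Proposition~\ref{prop_matrix}). Since it is a quotient, $\Gamma_N$ is full. Since the ideals $I_N$ decrease, the inverse system exists. Since their degrees tend to infinity, $\Gamma_N$ is eventually faithful. All three properties pass to direct summands, and this carries them from $\cE^a\onen$ to arbitrary 1-morphisms (Theorem~\ref{thm_local}). No graded dimension is computed. Divided powers and indecomposable 1-morphisms occur only in Remark~\ref{rem_compare}, which matches the definitions of $\Gr$ given in \cite{Lau1} and \cite{BL}.

The statement in \cite{BL} requires one correction. If every compatible sequence of bimodules is admitted as a 1-morphism of $\Lim$, as it is in the definition given there, then $\hG$ is not essentially surjective on 1-morphisms. The sum $\bigoplus_{a\geq 0}\cF^a\cE^a\onen$ is finite in each $\Gr$ but does not exist in $\UcatD$ (Example~\ref{ex_infinite}). We prove that $\hG$ is bijective on objects, full and faithful on 2-morphisms, and has as its essential image exactly the 1-morphisms with finite-dimensional endomorphism algebra (Theorem~\ref{thm_main}). This gives a universal property that determines $\UcatD$ up to equivalence (Corollary~\ref{cor_universal}). Every other 1-morphism of $\Lim$ is an infinite direct sum of 1-morphisms of $\UcatD$ (Proposition~\ref{prop_sums}).

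Several of the ideas we use are not new. The reduction of Hom spaces to endomorphisms of powers of $\cE$ by adjunction goes back to \cite[Section 9]{Lau1} and is used in \cite{BL}. Passing to direct summands, in place of explicit decompositions, is a feature of Webster's argument. Matrix algebras over the cohomology of Grassmannians are familiar from the minimal categorifications of Chuang and Rouquier \cite{CR}, see also \cite{Lau2}. Inverse systems of quotients of $\UcatD$ appear in \cite{MSV,BH}, and Mackaay, Sto\v{s}i\'c and Vaz already cautioned that such a limit might not be Krull--Schmidt \cite[Section 5.1]{MSV}. For finiteness conditions on inverse limits of categories in another setting, see \cite{EA}.

%
\section{The 2-category $\UcatD$}\label{sec_U}
%

We work over a field $\Bbbk$ in which $2$ is invertible. As in \cite{BL}, 2-categories and 2-functors need not be strict. For 1-morphisms $x,y$ with the same source and target, $\Hom^d(x,y)$ is the space of 2-morphisms of degree $d$. We put $\Hom=\Hom^0$ and $\HOM=\bigoplus_d\Hom^d$, and use $\End$ and $\END$ in the same way.

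The graded additive 2-category $\Ucat$ of \cite{Lau1} has objects $n\in\Z$. Its 1-morphisms are finite direct sums of shifts of \emph{words}, that is, composites of $\cE\onen\maps n\to n+2$ and $\cF\onen\maps n\to n-2$. Its Karoubi completion is $\UcatD$. There are no 1-morphisms between even and odd weights, and in \cite{BL} each parity has its own inverse system. We therefore fix a parity, let $n$ and $N\geq 0$ run over integers of that parity, and write $\UcatD$ for the corresponding half.

The following three properties are built into the defining relations \cite[Section 1]{BL}.
\begin{enumerate}[(U1)]
\item The 1-morphisms $\cE\onen$ and $\cF\mathbf{1}_{n+2}$ are biadjoint up to shift.
\item If $n\geq 0$, then $\cE\cF\onen$ is isomorphic to the direct sum of $\cF\cE\onen$ and $n$ shifts of $\onen$. If $n\leq 0$, then $\cF\cE\onen$ is isomorphic to the direct sum of $\cE\cF\onen$ and $-n$ shifts of $\onen$.
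\item Dots and crossings define an action of the nilHecke algebra $\NH_a$ on $\cE^a\onen$.
\end{enumerate}
For $j\geq 1$ let $v_j\in\End^{2j}(\onen)$ be the dotted bubble of degree $2j$, oriented clockwise if $n\geq 0$ and counterclockwise if $n<0$. We need one consequence of the relations, obtained by simplifying diagrams. It is the spanning half of \cite[Proposition 8.2 and Theorem 8.3]{Lau1}; we do not use the linear independence proved there.
\begin{enumerate}[(U1)]
\setcounter{enumi}{3}
\item For $a\geq 0$ the algebra $\END(\cE^a\onen)$ is generated by the dots, the crossings, and the bubbles $v_j$ placed to the right of all strands.
\end{enumerate}

Finally, recall that $\Bbbk[\xi_1,\dots,\xi_a]$, with $\deg\xi_i=2$, is a graded free module of rank $a!$ over the symmetric polynomials. Letting dots act by the $\xi_i$ and crossings by the divided differences $\partial_i$ identifies $\NH_a$ with the full endomorphism algebra of this module \cite[Section 3]{Lau1}, \cite[Proposition 3.4]{Rou}.

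%
\section{The Flag 2-categories}
%

\subsection{Cohomology rings}\label{sec_rings}

Set $k=(N+n)/2$. Let $H_{k;N}$ be the cohomology ring, with coefficients in $\Bbbk$, of the Grassmannian of $k$-planes in $\C^N$. It is generated by the Chern classes $c_j$ of the tautological bundle. For a monotone sequence $k_1,\dots,k_m$, let $H_{k_1,\dots,k_m;N}$ be the cohomology of the variety of flags with these dimensions, regarded as an $(H_{k_1;N},H_{k_m;N})$-bimodule. These rings are zero if a dimension lies outside $[0,N]$.

We write the standard presentations \cite[Section 6]{Lau1} so that only the ideal depends on $N$. Fix $n$ and $a\geq 0$, give $c_j$ degree $2j$, and put
\[
 P=\Bbbk[c_1,c_2,\dots][\xi_1,\dots,\xi_a],\qquad Z=P^{S_a},
\]
where $S_a$ permutes the $\xi_i$. Define three series in $Z[[t]]$ with constant term $1$:
\[
 c(t)=\sum_{j\geq 0}c_jt^j,\qquad
 c'(t)=c(t)\prod_{i=1}^a(1+\xi_it),\qquad
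 \bar c(t)=c'(t)^{-1}.
\]
Denote their coefficients by $c_j$, $c'_j$, $\bar c_j$, and consider the ideal
\begin{equation}\label{eq_ideal}
 I_N=\big(\,c_j \text{ for } j>k,\quad \bar c_j\text{ for } j>N-k-a\,\big)\subseteq Z .
\end{equation}
Then
\begin{equation}\label{eq_rings}
 H_{k+a,\dots,k+1,k;N}=P/I_NP,\qquad H_{k+a,k;N}=Z/I_N .
\end{equation}
The Chern classes generating $H_{k;N}$ act as the $c_j$, and those generating $H_{k+a;N}$ act as the $c'_j$. Equation \eqref{eq_rings} also holds when $k<0$ or $k+a>N$, because $I_N$ then contains $c_0=1$ or $\bar c_0=1$.

\subsection{The 2-category $\Gr$ and the 2-functor $\Gamma_N$}

We use the original definition \cite[Definition 6.1]{Lau1}, with the zero rings included as in \cite{BL}.

\begin{defn}\label{def_flag}
The 2-category $\Gr$ has one object $H_{k;N}$ for each weight $n=2k-N$. Its 1-morphisms are the graded bimodules isomorphic to direct summands of finite sums of shifted tensor products of the $H_{k\pm1,k;N}$, the empty product being $H_{k;N}$. Its 2-morphisms are all bimodule maps of degree zero.
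\end{defn}

In \cite[Section 7]{Lau1} Lauda constructs a graded $\Bbbk$-linear 2-functor $\Gamma_N\maps\Ucat\to\Gr$. It sends $n$ to $H_{k;N}$, and sends $\cE\onen$ and $\cF\onen$ to shifts of $H_{k+1,k;N}$ and $H_{k-1,k;N}$. It extends to $\UcatD$ because idempotents split in $\Gr$. We use the following formulas \cite[Section 7 and Proposition 8.1]{Lau1}.
\begin{enumerate}[(G1)]
\item Up to shift, $\Gamma_N(\cE^a\onen)\cong P/I_NP$. Dots act by the $\xi_i$ and crossings by the $\partial_i$.
\item The series $v(t)=1+\sum_{j\geq1}v_j(-t)^j$ acts on $\Gamma_N(\onen)=H_{k;N}$ as multiplication by $c(t)^{-2}$ if $n\geq 0$, and by $c(t)^{2}$ if $n<0$.
\end{enumerate}

\subsection{The image and kernel of $\Gamma_N$}

By the description of $\NH_a$ in Section~\ref{sec_U}, the $Z$-module $P$ is free of rank $a!$, and
\[
 A:=\NH_a\otimes\Bbbk[c_1,c_2,\dots]=\END_Z(P)
\]
is a matrix algebra over $Z$. Define a homomorphism of graded algebras
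\[
 \theta\maps A\longrightarrow\END(\cE^a\onen)
\]
as follows. On $\NH_a$ it is the action (U3). It sends $c(t)$ to $v(t)^{-1/2}$ if $n\geq 0$ and to $v(t)^{1/2}$ if $n<0$, with the bubbles placed on the right. The square root with constant term $1$ exists and is unique since $2$ is invertible, and the bubbles are central by the interchange law. The image of $\theta$ contains every $v_j$, so $\theta$ is surjective by (U4).

\begin{prop}\label{prop_matrix}
We have $\END(\Gamma_N(\cE^a\onen))=A/I_NA$, and $\Gamma_N\circ\theta$ is the quotient map.
\end{prop}

\begin{proof}
A bimodule endomorphism of $P/I_NP$ is a linear map that commutes with all $c_j$ and $c'_j$. These elements generate $Z$, since the elementary symmetric polynomials in the $\xi_i$ are the coefficients of $c'(t)/c(t)$. Hence the bimodule endomorphisms are exactly the $Z$-linear ones. As $P$ is free of finite rank over $Z$, they form the matrix algebra $A/I_NA$. By (G1) and (G2), the map $\Gamma_N\circ\theta$ agrees with the quotient map on the generators $\xi_i$, $\partial_i$, $c_j$ of $A$.
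\end{proof}

\begin{thm}\label{thm_local}
Let $x,y\maps n\to m$ be 1-morphisms of $\UcatD$ and let $d\in\Z$. The maps
\[
 \Gamma_N\maps\Hom^d(x,y)\longrightarrow\Hom^d(\Gamma_N(x),\Gamma_N(y))
\]
are surjective for all $N$. Their kernels form a decreasing sequence and are zero for large $N$.
\end{thm}

\begin{proof}
Call the pair $(x,y)$ \emph{good} if the theorem holds for it in every degree.

The pair $(\cE^a\onen,\cE^a\onen)$ is good. Indeed, by Proposition~\ref{prop_matrix} and the surjectivity of $\theta$, the map $\Gamma_N$ on $\END(\cE^a\onen)$ is surjective with kernel $\theta(I_NA)$. Replacing $N$ by $N+2$ raises both bounds $k$ and $N-k-a$ in \eqref{eq_ideal} by one. So $I_{N+2}\subseteq I_N$, and the lowest degree of $I_N$ tends to infinity. The lowest degree of $I_NA$ does too, because the grading on $A$ is bounded below.

Goodness is unaffected by shifts. In either variable, a finite direct sum is good if and only if each summand is. We may therefore assume that $x$ and $y$ are words. By (U1), $x$ has a right adjoint $x^R$, which is a shift of the reversed word with $\cE$ and $\cF$ exchanged. Since 2-functors preserve adjunctions, each $\Gamma_N$ intertwines the bijection $\HOM(x,y)\cong\HOM(\onen,x^Ry)$ with the corresponding bijection in $\Gr$. Thus
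\begin{equation}\label{eq_adj}
 (x,y)\text{ is good}\quad\Longleftrightarrow\quad(\onen,x^Ry)\text{ is good}.
\end{equation}

It remains to show that $(\onen,w)$ is good for every word $w\maps n\to n$. We induct on the number of pairs of letters of $w$ in which an $\cE$ stands somewhere to the left of an $\cF$. If there are none, then $w=\cF^a\cE^a\onen$, and we apply \eqref{eq_adj} with $x=y=\cE^a\onen$. Otherwise $w=w_1\cE\cF w_2$. In both cases of (U2), $w$ is a direct summand of the sum of $w_1\cF\cE w_2$ and finitely many shifts of $w_1w_2$. Both of these words have fewer such pairs than $w$.
\end{proof}

The bimodules in $\Gr$ are finite-dimensional, so the theorem shows that every $\Hom^d(x,y)$ is finite-dimensional. Let $K_N$ be the ideal of 2-morphisms killed by $\Gamma_N$. The quotient $\UcatD/K_N$ has the same objects and 1-morphisms as $\UcatD$.

\begin{cor}\label{cor_quotient}
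The 2-functor $\UcatD/K_N\to\Gr$ induced by $\Gamma_N$ is a bijection on objects and an equivalence on each Hom category.
\end{cor}

\begin{proof}
Only essential surjectivity is left. A 1-morphism of $\Gr$ is isomorphic to the image of an idempotent in some $\End(\Gamma_N(x))$. Idempotents lift along the surjection of finite-dimensional algebras $\End(x)\to\End(\Gamma_N(x))$, and they split in $\UcatD$.
\end{proof}

\begin{rem}\label{rem_compare}
In \cite[Definition 2.1]{BL} direct summands are not adjoined. The 1-morphisms there are, up to isomorphism, the finite sums of shifted tensor products of all the $H_{k\pm a,k;N}$. This gives the same bimodules as Definition~\ref{def_flag}. To see this, note that $\cE^a\onen$ is a sum of $a!$ shifts of the divided power $\cE^{(a)}\onen$, while $P/I_NP$ is a sum of $a!$ shifts of the cyclic bimodule $Z/I_N$. By the Krull--Schmidt theorem, $\Gamma_N(\cE^{(a)}\onen)$ is a shift of $H_{k+a,k;N}$. In the same way $\Gamma_N(\cF^{(a)}\onen)$ is a shift of $H_{k-a,k;N}$. Every 1-morphism of $\UcatD$ is a direct sum of shifts of products $\cE^{(a)}\cF^{(b)}\onen$ and $\cF^{(b)}\cE^{(a)}\onen$ \cite[Proposition 9.10]{Lau1}, so the claim follows from Corollary~\ref{cor_quotient}. All our results therefore hold for either definition.
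\end{rem}

%
\section{The inverse limit}
%

\subsection{The inverse system}

Limits are taken in Lack's 2-category $\iB$ of bicategories, 2-functors and icons \cite{Lack}. An icon between 2-functors $F$ and $G$ that agree on objects is a family of 2-morphisms $F(x)\to G(x)$, natural in the 1-morphism $x$ and compatible with composition and units. A 2-functor is an equivalence in $\iB$ precisely when it is a bijection on objects and an equivalence on each Hom category.

The transition 2-functors $\Psi\maps\Grn{N+2}\to\Gr$ of \cite[Section 3.2]{BL} send $\Gamma_{N+2}(D)$ to $\Gamma_N(D)$ for each 2-morphism $D$, and come with invertible icons $\Psi\Gamma_{N+2}\cong\Gamma_N$. Such 2-functors exist: Theorem~\ref{thm_local} gives $K_{N+2}\subseteq K_N$, so there is a tower of quotient 2-functors
\begin{equation}\label{eq_tower}
 \cdots\longrightarrow\UcatD/K_{N+2}\longrightarrow\UcatD/K_N\longrightarrow\cdots,
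\end{equation}
which we can transport along the equivalences of Corollary~\ref{cor_quotient}. Conversely, for any choice of the $\Psi$, the icons make these equivalences into an equivalence of inverse systems, compatible with the 2-functors from $\UcatD$. Equivalent systems have equivalent 2-limits. From now on we therefore identify $\Gr$ with $\UcatD/K_N$, and $\Gamma_N$ and $\Psi$ with the quotient 2-functors.

\begin{defn}[{\cite[Definition 3.1]{BL}}]
The objects of $\Lim$ are the weights $n$. A 1-morphism $X\maps n\to m$ is a sequence of 1-morphisms $x_N\maps n\to m$ of $\Gr$ together with isomorphisms $\Psi(x_{N+2})\cong x_N$. A 2-morphism is a sequence of 2-morphisms compatible with these isomorphisms, so that
\begin{equation}\label{eq_homlim}
 \Hom(X,Y)=\varprojlim_N\Hom(x_N,y_N).
\end{equation}
Compositions, direct sums and shifts are formed termwise.
\end{defn}

Write $\pi_N\maps\Lim\to\Gr$ for the projections. The transition maps in \eqref{eq_homlim} are surjective, so each $\pi_N$ is locally full, that is, surjective on every space of 2-morphisms.

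A 2-cone with vertex $\cK$ consists of 2-functors $\alpha_N\maps\cK\to\Gr$ and invertible icons $\Psi\alpha_{N+2}\cong\alpha_N$. These are exactly the data of a 2-functor $\widehat\alpha\maps\cK\to\Lim$, and morphisms of 2-cones are exactly icons between such 2-functors. Hence $\Lim$ is the 2-limit of the system in $\iB$. The 2-cone $(\Gamma_N)$ gives the 2-functor $\hG\maps\UcatD\to\Lim$.

\subsection{$\UcatD$ as a 2-limit}

Call a 1-morphism $X$ of $\Lim$ \emph{finite} if its algebra $\End(X)$ of degree zero endomorphisms is finite-dimensional.

\begin{thm}\label{thm_main}
The 2-functor $\hG$ is bijective on objects and locally full and faithful. A 1-morphism of $\Lim$ is isomorphic to some $\hG(x)$ if and only if it is finite. Hence the finite 1-morphisms form a sub-2-category $\Limf$, and
\[
 \hG\maps\UcatD\longrightarrow\Limf
\]
is an equivalence in $\iB$.
\end{thm}

\begin{proof}
On objects $\hG$ is the identity. By Theorem~\ref{thm_local}, the system \eqref{eq_homlim} for $X=\hG(x)$ and $Y=\hG(y)$ is eventually constant with value $\Hom(x,y)$. So $\hG$ is locally full and faithful, and each $\hG(x)$ is finite.

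Conversely, let $X$ be finite. The kernels of the $\pi_N$ on $\End(X)$ decrease and have zero intersection, so some $\pi_N$ is injective on $\End(X)$. Write $x_N=\Gamma_N(x)$. Since $\pi_N$ is locally full, there are 2-morphisms
\begin{equation}\label{eq_lift}
 i\maps X\to\hG(x),\qquad p\maps\hG(x)\to X,\qquad \pi_N(i)=\pi_N(p)=\Id_{x_N}.
\end{equation}
Injectivity gives $pi=\Id_X$. Then $ip=\hG(e)$ for an idempotent $e\in\End(x)$, and $X\cong\hG(\operatorname{im}e)$.
\end{proof}

The universal property can be stated in two ways. Let $\iBf$ consist of the $\Bbbk$-linear 2-categories whose spaces $\Hom(x,y)$ of 2-morphisms are finite-dimensional, the locally full $\Bbbk$-linear 2-functors, and all icons between them.

\begin{cor}\label{cor_universal}
\hfill
\begin{enumerate}[(i)]
\item The pair $(\UcatD,(\Gamma_N))$ is the 2-limit of the $\Gr$ in $\iBf$. This determines $\UcatD$ up to equivalence.
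\item It is also the strict limit of the tower \eqref{eq_tower} in $\iB$: for any $\cK$, a family of 2-functors $\alpha_N\maps\cK\to\UcatD/K_N$ with $\Psi\alpha_{N+2}=\alpha_N$ lifts uniquely to $\UcatD$, and so does a compatible family of icons.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Let $(\alpha_N)$ be a 2-cone in $\iBf$ with vertex $\cK$, and let $x,y$ be 1-morphisms of $\cK$ with the same source and target. The spaces $\Hom(\alpha_N(x),\alpha_N(y))$ are quotients of the finite-dimensional space $\Hom(x,y)$ by a decreasing sequence of subspaces, which must stabilize. By \eqref{eq_homlim}, $\widehat\alpha$ is locally full and takes values in $\Limf$. Conversely, a locally full 2-functor to $\Limf$ remains locally full after composing with $\pi_N$. So $\Limf$ is the 2-limit in $\iBf$, and Theorem~\ref{thm_main} applies.

(ii) The $\alpha_N$ all agree on objects and 1-morphisms. The remaining data are compatible sequences of 2-morphisms. These lift uniquely, and the lifts satisfy the same equations, because $\hG$ is locally full and faithful.
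\end{proof}

%
\section{The infinite 1-morphisms}
%

We conclude by showing that finiteness cannot be omitted from Theorem~\ref{thm_main}, and by describing what it excludes. Call a sequence $z_0,z_1,\dots\maps n\to m$ of 1-morphisms of $\UcatD$ \emph{locally finite} if each $\Gamma_N$ sends all but finitely many of its terms to zero. The termwise sum $\bigoplus_j\hG(z_j)$ is then a 1-morphism of $\Lim$.

\begin{example}\label{ex_infinite}
Let $z_a=\cF^a\cE^a\onen$. Then $\Gamma_N(z_a)=0$ whenever $n+2a>N$, so the sequence is locally finite. Each $z_a$ is nonzero, since up to shift $\HOM(\onen,z_a)\cong\END(\cE^a\onen)$, and $\Gamma_N(\cE^a\onen)\neq0$ for large $N$. Thus $\bigoplus_a\hG(z_a)$ has infinitely many nonzero orthogonal idempotent endomorphisms. No 1-morphism of $\UcatD$ has this property, so $\UcatD$ is not equivalent to the whole of $\Lim$.
\end{example}

\begin{prop}\label{prop_sums}
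Every 1-morphism $X$ of $\Lim$ is isomorphic to $\bigoplus_j\hG(z_j)$ for a locally finite sequence $(z_j)$.
\end{prop}

\begin{proof}
Take any $N$ and choose $x$, $i$, $p$ as in \eqref{eq_lift}. Write $ip=\hG(f)$, so that $\Gamma_N(f)=\Id$. Since $\End(x)$ is finite-dimensional, Fitting's lemma gives an $f$-stable decomposition $x=z\oplus z'$ with $f$ invertible on $z$ and nilpotent on $z'$. Then $\Gamma_N(z')=0$, and $p$ restricts to a split monomorphism $\hG(z)\to X$ whose image under $\pi_N$ is invertible. Idempotents split termwise in $\Lim$, so
\[
 X\cong\hG(z)\oplus X',\qquad\pi_N(X')=0 .
\]
Put $z_0=z$, repeat the construction with $X'$ and $N+2$ to obtain $z_1$, and continue. For each $M$, the remainder is killed by $\pi_M$ after finitely many steps, and so are all summands split off later. Hence $(z_j)$ is locally finite, and the resulting 2-morphism $\bigoplus_j\hG(z_j)\to X$ is invertible at every level.
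\end{proof}

\end{document}
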